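\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Hp}{\mathbb H}
\newcommand{\W}{\mathcal W}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\U}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\midd}{\mathrm{mid}}
\DeclareMathOperator{\Skel}{Skel}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
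\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title{The exact range of simplicial descent for Chekanov--Eliashberg dg-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asplund proved that the Chekanov--Eliashberg dg-algebra of the full attaching link of a Weinstein manifold is a colimit of local dg-algebras over any simplicial decomposition. We determine when the same holds for other Legendrians. Fix a decomposition and a sublink of the attaching link. We show that descent holds for the union of this sublink with every relative Legendrian, with loop space coefficients, if and only if the pieces over the faces of positive dimension have vanishing symplectic cohomology once the handles of the sublink are deleted. The counterexamples are smooth. They come from a link of Legendrian spheres in the contactization of a Weinstein manifold which detects every module over its wrapped Fukaya category. As applications, one extra sphere per face restores descent in high dimensions, and the validity of descent can depend on the characteristic of the ground field.
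\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
Let $X$ be a Weinstein manifold of dimension $2n$ with a simplicial decomposition $(C,\boldsymbol V)$ in the sense of Asplund \cite{Asp}. Each $k$-face $\sigma$ of the finite simplicial complex $C$ carries a Weinstein manifold $V_\sigma$ of dimension $2n-2k$, and $X$ is glued from the blocks $V_\sigma\times T^*\Delta^\sigma$. We call the $V_\sigma$ with $\dim\sigma\geq1$ the \emph{interfaces}. Fix a field $\F$ and a handle decomposition of each $V_\sigma$. The critical handles of the $V_\sigma$ correspond to those of $X$, which are attached to the subcritical part $X_0$ along a link $\Sigma$. The main theorem of \cite{Asp} is a quasi-isomorphism
\begin{equation}\label{eq:asp}
CE^*(\Sigma;X_0)\cong\colim_{\sigma\in C}CE^*(\Sigma_{\supset\sigma};X(\sigma)_0).
\end{equation}

This formula concerns one particular Legendrian. For another Legendrian $\Lambda$ relative to the decomposition, descent is proved in \cite[Theorem 4.6]{Asp} assuming that there are no Reeb chords from $\Lambda$ to $\Sigma$, or none from $\Sigma$ to $\Lambda$. That covers every $\Lambda$ when the interfaces are subcritical. One would like to drop the assumption altogether. We show that this is impossible, and we find the exact condition that replaces it.

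Let $I$ be any set of critical handles. Write $V_\sigma^I$ and $X^I$ for the result of deleting the handles in $I$, and $\Sigma_I\subset\partial_\infty X^I$ for their attaching link. For a relative Legendrian $\Lambda$ we consider the dg-algebra $CE^*(\Lambda\cup\Sigma_I;X^I)$, with loop space coefficients along $\Lambda$, and its local versions $CE^*_\sigma(\Lambda\cup\Sigma_I)$. They are defined in Section~\ref{sec:algebras}. We say that $\Lambda\cup\Sigma_I$ \emph{satisfies descent} if the natural map
\begin{equation}\label{eq:descent}
\hocolim_{\sigma\in C}CE^*_\sigma(\Lambda\cup\Sigma_I)\longrightarrow CE^*(\Lambda\cup\Sigma_I;X^I)
\end{equation}
is a quasi-isomorphism.

\begin{thm}[Theorems~\ref{thm:suff} and \ref{thm:nec}]\label{thm:main}
For any simplicial decomposition and any set $I$ of critical handles, the following are equivalent.
\begin{enumerate}
\item $\Lambda\cup\Sigma_I$ satisfies descent for every relative Legendrian $\Lambda$.
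\item $SH^*(V_\sigma^I;\F)=0$ for every face $\sigma$ of positive dimension.
\end{enumerate}
If \textup{(2)} fails and $k$ is the largest dimension of a face where it fails, then \textup{(1)} fails for a disjoint union $\Lambda$ of copies of $S^{n-k}\times S^{k-1}$.
\end{thm}

The two extreme choices of $I$ give the following.

\begin{cor}\label{cor:empty}
The dg-algebra $CE^*(\Lambda;X)$ satisfies descent for every relative Legendrian $\Lambda$ if and only if all interfaces have vanishing symplectic cohomology.
\end{cor}

\begin{cor}\label{cor:all}
The dg-algebra $CE^*(\Lambda\cup\Sigma;X_0)$ satisfies descent for every simplicial decomposition and every relative Legendrian $\Lambda$. Thus $CE^*(\Lambda;X)$ is always the corner, at the idempotents of $\Lambda$, of a homotopy colimit of local dg-algebras.
\end{cor}

\begin{rmk}
For $\Lambda=\varnothing$, Corollary~\ref{cor:all} is a formula with the same terms as \eqref{eq:asp}. Our maps are induced by inclusions of sectors, whereas those in \eqref{eq:asp} are inclusions of Reeb chord generators, and we do not compare the two. Instead, Theorem~\ref{thm:chain} extends \eqref{eq:asp} to sublinks $\Sigma_I$ using Asplund's own maps and a strict colimit. The failure of descent does not depend on the maps, see Remark~\ref{rmk:maps}.
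\end{rmk}

\begin{rmk}
Van Kampen theorems for Legendrians in $1$-jet spaces are due to Sivek \cite{Siv}, Harper--Sullivan \cite{HS} and Rutherford--Sullivan \cite{RS}. The case of \eqref{eq:asp} where $C$ is an edge is due to Asplund--Ekholm \cite{AE}. Our Floer theoretic input is the work of Ganatra--Pardon--Shende \cite{GPS1,GPS2}. Their descent theorem concerns the entire wrapped Fukaya category, and Karabas--Lee \cite{KL} have used it to compute semi-free models. The algebra $CE^*(\Lambda;X)$ describes a subcategory which need not generate, and Theorem~\ref{thm:main} decides when descent passes to it.
\end{rmk}

\begin{rmk}
We assume throughout that the pieces are Weinstein, and we do not treat Liouville interfaces. When (2) fails, some individual Legendrians still satisfy descent (Remark~\ref{rmk:individual}). We do not characterize them.
\end{rmk}

\subsection{Detecting links}
Given \cite{GPS2}, the implication (2)$\Rightarrow$(1) is a short base change argument. The converse needs a supply of smooth Legendrians which see the wrapped Fukaya category of an interface, although the skeleton of the interface is singular. Let $\Hp=\{\operatorname{Re}\geq0\}\subset\C$ be the half-plane sector. The contact boundary of $V\times\Hp$ is the contactization $V\times\R$.

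\begin{thm}[Theorem~\ref{thm:link}]\label{thm:link_intro}
For every Weinstein manifold $V$ there is a link $L\subset V\times\R$ of Legendrian spheres such that every module over $\W(V)$ is the restriction of a module over $\W(V\times\Hp,L)$.
\end{thm}

Here is how $L$ is used when $X=X_1\#_VX_2$. Near each end of the handle $V\times T^*[-1,1]$, place one copy of $L$ at positive covectors and one at negative covectors. Sort the four copies into $\Lambda_+$ and $\Lambda_-$ according to whether the Reeb flow carries them into the handle or out of it. In either half of $X$ there are no morphisms from $\Lambda_+$ to $\Lambda_-$ in cohomology, so there are none in the colimit. In $X$ itself the flow crosses the handle, and Theorem~\ref{thm:link_intro} shows that some of the resulting morphisms survive. Over a $k$-face, the two ends of the handle are replaced by a sphere $S^{k-1}$.

\begin{rmk}
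Adding stops to produce semi-orthogonality is a technique of \cite{GPS2}. Enlarging a Weinstein domain so as to cancel its subcritical handles is an idea used by Lazarev \cite{La2}. For other relations between representations of Chekanov--Eliashberg algebras and Fukaya categories, see \cite{CDG,Liu}.
\end{rmk}

\subsection*{Outline}
Section~\ref{sec:local} states the results we use and defines the local dg-algebras. Section~\ref{sec:descent} proves (2)$\Rightarrow$(1). Section~\ref{sec:failure} constructs the detecting link and proves (1)$\Rightarrow$(2). Section~\ref{sec:applications} contains the version for Asplund's diagram and two further applications.

\section{Local dg-algebras}\label{sec:local}

\subsection{Wrapped Fukaya categories}
Categories are $A_\infty$-categories over $\F$, and homotopy colimits are taken with respect to quasi-equivalences. We write $\Mod\A$ for the derived $\infty$-category of covariant $\A$-modules, and $f_!$ for the left adjoint of restriction $f^*$ along a functor $f$. We use three standard facts. The assignment $\A\mapsto\Mod\A$ takes homotopy colimits to limits. A functor $f$ is fully faithful exactly when the unit $\mathrm{id}\to f^*f_!$ is an isomorphism. An object vanishes in a quotient $\A/\B$ exactly when it is split-generated by $\B$.

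Assume $c_1(X)=0$, and fix grading and orientation data on $X$. They are restricted to subsectors and subdomains, and cotangent factors carry their canonical data.

If $F$ is a Weinstein hypersurface at infinity in a sector $Z$, let $Z_{|F}$ be the sector obtained by removing a standard neighborhood of $F$. Thus $Z=Z_{|F}\cup_F(F\times\Hp)$. For a Legendrian $\Lambda$, the notation $Z_{|\Lambda}$ refers to a cotangent neighborhood of $\Lambda$. We use the following results.

\begin{enumerate}[(W1)]
\item Inclusions of sectors induce functors on $\W$, deformations induce equivalences, and $\W(Z_{|F})\simeq\W(Z,\Skel F)$. See \cite{GPS1} and \cite[\S1.1]{GPS2}.
\item For Weinstein sectors, the K\"unneth functor $\W(Z)\otimes\W(Z')\to\W(Z\times Z')$ is a Morita equivalence, natural for inclusions of sectors \cite[Theorem 1.5, Corollary 1.18]{GPS2}. In particular $\W(Z\times\Hp)=0$, and multiplying by the cotangent bundle of a disk does not change $\W$.
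\item If $\mathfrak f\subset\mathfrak g$ are stops and $\mathfrak g\setminus\mathfrak f$ is mostly Legendrian, then $\W(Z,\mathfrak f)$ is the quotient of $\W(Z,\mathfrak g)$ by the linking disks of $\mathfrak g\setminus\mathfrak f$ \cite[Theorem 1.20]{GPS2}.
\item For a Weinstein sectorial cover $Z=\bigcup Z_i$, the functor $\hocolim_J\W(\bigcap_{i\in J}Z_i)\to\W(Z)$ is a Morita equivalence \cite[Theorem 1.35]{GPS2}.
\item The category of a Weinstein manifold with a mostly Legendrian stop is generated by cocores and linking disks \cite[Theorem 1.13]{GPS2}. For a Weinstein manifold $V$, we have $\W(V)=0$ if and only if $SH^*(V)=0$. Indeed, wrapped Floer cohomology is a unital $SH^*(V)$-module, and the open-closed map is an isomorphism \cite{CDGG}.
\end{enumerate}

\begin{lma}\label{lma:block}
Let $Z$ be a Weinstein sector and $Z^+=Z_{|F}\cup_FB$, where $B$ is a Weinstein sector with symplectic boundary $F$. Then $\W(Z)$ is Morita equivalent to the quotient of $\W(Z^+)$ by the objects of $\W(B)$, compatibly with the functors from $\W(Z_{|F})$.
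\end{lma}
\begin{proof}
By (W4), $\W(Z^+)$ is Morita equivalent to the homotopy pushout of $\W(Z_{|F})\leftarrow\W(F)\to\W(B)$. Taking the quotient replaces $\W(B)$ by $0$. Since $\W(F\times\Hp)=0$, the resulting pushout also computes $\W(Z)$.
\end{proof}

\subsection{Simplicial decompositions and relative Legendrians}
We recall the geometry of \cite[\S\S2.2, 2.3, 3.1]{Asp}. The manifold $X$ is obtained by attaching the blocks $V_\sigma\times T^*\Delta^\sigma$ along the Weinstein hypersurfaces $V_\sigma\times T^*\partial\Delta^\sigma$, in order of increasing $\dim\sigma$. The $V_\tau$ with $\tau\supsetneq\sigma$ are glued in the same way to a Weinstein hypersurface $H_\sigma\subset\partial_\infty V_\sigma$. Put $Y_\sigma=(V_\sigma)_{|H_\sigma}$.

Each face gives a chart $Y_\sigma\times T^*\Delta^\sigma$ in $X$. Near a face $\rho\subsetneq\sigma$, the simplex $\Delta^\sigma$ is the product of $\Delta^\rho$ and an orthant, compatibly with the chart of $\rho$. There is a good sectorial cover $X=\bigcup_vX_v$ with nerve $C$, and we put $X_\rho=\bigcap_{v\in\rho}X_v$. For $\rho\subset\sigma$, the sector $X_\rho$ meets the chart of $\sigma$ in $Y_\sigma\times T^*\Omega_{\rho\sigma}$, where $\Omega_{\rho\sigma}\subset\Delta^\sigma$ is a thickening of the cell dual to $\rho$. In particular $\Omega_{\sigma\sigma}$ is a small disk about the barycenter, and $X_\sigma=Y_\sigma\times T^*\Omega_{\sigma\sigma}$.

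As in \cite{Asp}, the $H_\sigma$ avoid the critical handles of $V_\sigma$. The cocore of a critical handle of $V_\sigma$, multiplied by a cotangent fiber, is a cocore of $X$ and lies in $X_\rho$ for every $\rho\subset\sigma$. For $\rho\subsetneq\sigma$ it corresponds to the linking disk of a top cell of $\Skel H_\rho$. We call the cocores of the handles in $I$ the \emph{$I$-cocores}. Deleting these handles gives a simplicial decomposition of $X^I$, with sectors $Y_\sigma^I$.

\begin{dfn}[{cf.\ \cite[\S4.1]{Asp}}]
A \emph{relative Legendrian} is a closed Legendrian $\Lambda\subset\partial_\infty X$ such that, in each $X_\sigma$, the cone over $\Lambda$ is the product of the zero section of $T^*\Omega_{\sigma\sigma}$ and the cone over a Legendrian with corners $\Lambda_\sigma\subset\partial_\infty Y_\sigma$. We take $\Lambda$ to be spin, to carry a Maslov potential, and to be disjoint from the $I$-cocores. Thus it may also be viewed in $\partial_\infty X^I\setminus\Sigma_I$.
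\end{dfn}

Choose the neighborhood of $\Lambda$ that is removed to form $X_{|\Lambda}$ by downward induction on $\dim\sigma$, so that it is a product with $T^*\Omega_{\sigma\sigma}$ in each $X_\sigma$. Set
\[
\W=\W(X_{|\Lambda}),\qquad\W_\sigma=\W(X_\sigma\cap X_{|\Lambda}).
\]
There are functors $\W_\tau\to\W_\sigma\to\W$ for $\sigma\subset\tau$. By (W1) and (W2), $\W_\sigma$ is Morita equivalent to $\W(V_\sigma,\mathfrak f_\sigma)$. Here $\mathfrak f_\sigma$ is the union of $\Skel H_\sigma$, of $\Lambda_\sigma$, and of the Liouville cone over $\partial\Lambda_\sigma$ in $H_\sigma$.

\begin{lma}\label{lma:gps}
The functor $\hocolim_\sigma\W_\sigma\to\W$ is a Morita equivalence.
\end{lma}
\begin{proof}
In $X_\sigma=Y_\sigma\times T^*\Omega_{\sigma\sigma}$, the boundary of $X_{|\Lambda}$ is pulled back from the first factor, and the hypersurfaces $\partial X_v$ with $v\in\sigma$ are pulled back from the second. Hence the $X_v\cap X_{|\Lambda}$ form a sectorial cover. Up to convexification and cotangent bundles of disks, its strata are the $V_\sigma$ and the $T^*\Lambda_\sigma$, so the cover is Weinstein. Apply (W4).
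\end{proof}

\begin{lma}\label{lma:delete}
Let $X'$ be obtained from $X$ by deleting a set $J$ of critical handles, and possibly also all blocks of dimension greater than some $k$. In the latter case assume that $J$ contains the critical handles of these blocks. Suppose that $\Lambda$ lies in the remaining part. Then the categories $\W$ and $\W_\sigma$ formed for $X'$ are Morita equivalent to the quotients by the $J$-cocores of those formed for $X$. The equivalences preserve the linking disks of $\Lambda$.
\end{lma}
\begin{proof}
For $\W$, apply Lemma~\ref{lma:block} first to each handle in $J$, with $B=T^*D^n$. Then apply it to the remaining parts of the deleted blocks, which are subcritical and have $\W(B)=0$. For $\W_\sigma\simeq\W(V_\sigma,\mathfrak f_\sigma)$, treat the handles of $V_\sigma$ itself in the same way. The other deletions remove from $\mathfrak f_\sigma$ some subcritical strata and some top cells of $\Skel H_\sigma$. The linking disks of these cells are the remaining $J$-cocores, so (W3) applies.
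\end{proof}

\begin{lma}\label{lma:zero}
If $SH^*(V_\tau^I)=0$ for all $\tau\supset\sigma$, then $\W(Y_\sigma^I)=0$.
\end{lma}
\begin{proof}
Use downward induction on $\dim\sigma$. By (W3) and (W5), the quotient of $\W(Y^I_\sigma)$ by the linking disks of $\Skel H^I_\sigma$ is $\W(V_\sigma^I)=0$. These disks come from the categories $\W(Y_\tau^I)$ with $\tau\supsetneq\sigma$, which are zero.
\end{proof}

\subsection{The dg-algebras}\label{sec:algebras}
We regard a dg-algebra over a ring of orthogonal idempotents as a category with one object for each idempotent.

\begin{dfn}
Let $\G\subset\W$ and $\G_\sigma\subset\W_\sigma$ be the full subcategories whose objects are the linking disks of $\Lambda$ and the $I$-cocores lying in the given sector. The linking disks are graded by the Maslov potential. We set
\[
CE^*(\Lambda\cup\Sigma_I;X^I)=\G,\qquad CE^*_\sigma(\Lambda\cup\Sigma_I)=\G_\sigma.
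\]
The map \eqref{eq:descent} is induced by the inclusions of sectors.
\end{dfn}

The surgery formulas justify the notation. Linking disks on the same component are isomorphic, so up to quasi-equivalence there is one object per component. By \cite{BEE} and \cite[Theorem 1.1]{AE}, $\G$ is quasi-isomorphic to the Chekanov--Eliashberg dg-algebra of the union of $\Sigma_I$ and the cotangent neighborhood of $\Lambda$. For $I=\varnothing$ this is the dg-algebra of $\Lambda$ with loop space coefficients of \cite{EL}, by \cite[Theorem 1.2]{AE}. In the same way, $\G_\sigma$ is the corner at the idempotents of $\Lambda_\sigma$ and $I$ in the dg-algebra of the singular Legendrian $\mathfrak f_\sigma$ together with the attaching link of $V_\sigma$. If $\Lambda=\varnothing$ and $I$ contains all critical handles, then $\G_\sigma$ is the local term of \eqref{eq:asp}, by \cite[\S3.2]{Asp}.

\section{Descent}\label{sec:descent}

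The following lemma is used for both implications of Theorem~\ref{thm:main}. Its proof is the standard Beck--Chevalley argument, cf.\ \cite[\S4.7.4]{Lu}.

\begin{lma}\label{lma:algebra}
Let $(\A_p)$ be a diagram of categories indexed by a finite poset, and let $\B_p\subset\A_p$ be full subcategories preserved by its functors. Call $c\in\A_p$ \emph{orthogonal} if $\Hom(b,c)\simeq0$ for all $b\in\B_p$. Suppose that for every arrow $f\colon p\to q$ with $p\neq q$, the category $\A_p$ is split-generated by $\B_p$ together with orthogonal objects whose images under $f$ are orthogonal. Then
\[
j\colon\B=\hocolim\B_p\longrightarrow\A=\hocolim\A_p
\]
is fully faithful. Moreover $\Hom_\A(jb,c)\simeq0$ for every $b\in\B$ and every orthogonal $c\in\A_p$.
\end{lma}
\begin{proof}
Let $j_p\colon\B_p\to\A_p$ be the inclusion. For $M\in\Mod\B_p$ we have
\[
(j_{p!}M)(c)=\Hom(-,c)\otimes_{\B_p}M.
\]
This is $M(c)$ if $c\in\B_p$, and it is zero if $c$ is orthogonal.

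For $f\colon p\to q$ and $M\in\Mod\B_q$, consider the base change map
\[
\theta\colon j_{p!}f^*M\longrightarrow f^*j_{q!}M.
\]
At an object $b\in\B_p$ it is the identity of $M(fb)$. At an orthogonal object with orthogonal image, both sides vanish. The objects at which $\theta$ is an isomorphism are closed under shifts, cones and retracts. By hypothesis, $\theta$ is therefore an isomorphism.

It follows that the functors $j_{p!}$ take compatible families of modules to compatible families. They define a functor
\[
\Mod\B=\lim\Mod\B_p\longrightarrow\lim\Mod\A_p=\Mod\A.
\]
Morphisms in a limit are limits of morphisms, so this functor is the left adjoint $j_!$ of $j^*$, and the unit is computed termwise. Each termwise unit is an isomorphism, so $j$ is fully faithful. Finally, $\Hom_\A(jb,-)=j_!\Hom_\B(b,-)$ restricts on $\A_p$ to a module in the image of $j_{p!}$. Hence it vanishes at orthogonal objects.
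\end{proof}

\begin{thm}\label{thm:suff}
If $SH^*(V^I_\sigma)=0$ whenever $\dim\sigma\geq1$, then $\Lambda\cup\Sigma_I$ satisfies descent for every relative Legendrian $\Lambda$.
\end{thm}
\begin{proof}
Let $\dim\sigma\geq1$. By Lemma~\ref{lma:delete} and (W3), the quotient $\W_\sigma/\G_\sigma$ is Morita equivalent to $\W(Y_\sigma^I)$, which is zero by Lemma~\ref{lma:zero}. So $\G_\sigma$ split-generates $\W_\sigma$.

Every non-identity arrow of the diagram starts at a face of positive dimension. Lemma~\ref{lma:algebra} therefore shows that $\hocolim\G_\sigma\to\hocolim\W_\sigma$ is fully faithful. By Lemma~\ref{lma:gps}, so is $\hocolim\G_\sigma\to\G$. This functor is essentially surjective, because each object of $\G$ is isomorphic to one lying in some $X_v$.
\end{proof}

Subcritical manifolds have vanishing symplectic cohomology, so Corollary~\ref{cor:all} follows.

\begin{rmk}\label{rmk:individual}
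By (W5), Lemma~\ref{lma:algebra} also gives descent for an individual $\Lambda$ if, in each $\W_\sigma$, there are no morphisms in cohomology from $\G_\sigma$ to the cocores outside $I$. Passing to opposite categories gives the same statement with morphisms in the other direction. This is a cohomological form of the hypothesis of \cite[Theorem 4.6]{Asp}.
\end{rmk}

\section{Failure of descent}\label{sec:failure}

\subsection{Construction of the detecting link}
We prove Theorem~\ref{thm:link_intro} with an extra cotangent factor. The boundary collar of $V\times\Hp$ gives a functor
\[
j\colon\W(V\times T^*N)\longrightarrow\W\bigl((V\times\Hp)_{|L}\times T^*N\bigr).
\]

\begin{thm}\label{thm:link}
Let $V$ be a Weinstein manifold of dimension $2m$. There is a link $L\subset V\times\R$ of Legendrian $m$-spheres with vanishing Maslov class such that $j^*$ is essentially surjective for every closed manifold $N$. The link may be taken in any neighborhood of $\Skel V\times\{0\}$.
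\end{thm}
\begin{proof}
Put $Z=V\times\Hp$. Let $S$ be obtained from $\Hp$ by attaching a $1$-handle, so that $S$ is an annulus with one stop. We will show that attaching critical handles to $Z$ along a suitable link produces a sector which contains $V\times S$ as a subdomain.

\emph{Step 1: handles of $V\times S$.}
The sector $V\times S$ is obtained from $Z$ by attaching $V\times T^*[-1,1]$ along two parallel copies of $V$ in $V\times\R$. By \cite[\S2.2]{AE} this can be done in two stages. First attach $V_0\times T^*[-1,1]$, where $V_0$ is the subcritical part of $V$. Since $Z=Z_{|V_0}\cup_{V_0}(V_0\times\Hp)$, the result is
\[
Z_1=Z_{|V_0}\cup_{V_0}(V_0\times S).
\]
Then attach critical handles along a link $K\subset\partial_\infty Z_1$ of Legendrian $m$-spheres. If $m=0$, then $V_0$ is empty, and we skip Step 2 and take $Z^+=V\times S$ and $L=K$.

\emph{Step 2: cancelling the first stage.}
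By Cieliebak's splitting theorem \cite[Theorem 14.16]{CE}, $V_0$ is deformation equivalent to $P\times\C$ for a Weinstein manifold $P$ of dimension $2m-2$. So we may write $V_0\times S=P\times(\C\times S)$.

The sector $\C\times S$ is the $4$-ball with one $1$-handle, stopped at a small disk. Choose a Legendrian knot $\kappa$ which avoids this disk and meets the belt sphere of the $1$-handle transversely in one point. A $2$-handle attached along $\kappa$ cancels the $1$-handle \cite[\S12.6]{CE}. The result is the $4$-ball stopped at a small disk. All such disks are isotopic, so this sector deforms to $\C\times\Hp$ relative to its boundary.

Multiply by $P$. We conclude that attaching the block $P\times T^*D^2$ to $Z_1$ along the hypersurface $F=P\times T^*\kappa$ gives a sector $Z_2$ which deforms, relative to its boundary, to
\[
Z_{|V_0}\cup_{V_0}(P\times\C\times\Hp)=Z.
\]

Both $K$ and $\Skel F$ have dimension at most $m$, and $\partial_\infty Z_1$ has dimension $2m+1$. After a small Legendrian isotopy of $K$ and after shrinking $F$, we may assume $K\cap F=\varnothing$. Then $K$ is a link in $\partial_\infty Z_2$, and the deformation carries it to a link $L\subset\partial_\infty Z$. Let $Z^+$ be $Z$ with critical handles attached along $L$. The attachments along $K$ and $F$ commute, so relative to the boundary
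\begin{equation}\label{eq:zplus}
Z^+\cong(V\times S)_{|F}\cup_F(P\times T^*D^2).
\end{equation}

The knot $\kappa$ generates $H_1(\C\times S)$. We can therefore choose the grading of $S$ so that $\kappa$ has Maslov class zero. The product grading of $V\times S$ then extends over $Z^+$. Its restriction to $Z$ is the one pulled back from $V$, because $Z$ retracts onto its boundary. In particular $L$ has vanishing Maslov class. Orientation data are pulled back from $V$ throughout.

\emph{Step 3: extending modules.}
Put $U=V\times T^*N$ and let $E\in\Mod\W(U)$. Let $c\subset S$ be the cocore of the $1$-handle, and let $a\subset S$ be the arc around the stop. The arc $c$ has one end on each boundary circle. When it is wrapped, its end on the stopped circle passes exactly one end of $a$. Hence $HW^*(c,a)$ is one-dimensional.

By (W2), $E\boxtimes\Hom(c,-)$ is a module over $\W(U\times S)$ whose restriction to the boundary is a shift of $E$. By \eqref{eq:zplus} and Lemma~\ref{lma:block}, $\W(U\times S)$ is Morita equivalent to a quotient of $\W(Z^+\times T^*N)$, compatibly with the boundary. So $E$ extends to $\W(Z^+\times T^*N)$. Restrict this extension to the subsector $Z_{|L}\times T^*N$, which contains the boundary collar.

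Finally, let $\phi^s$ be the Liouville flow of $V$. The contact isotopy $(x,z)\mapsto(\phi^{-s}x,e^{-s}z)$ moves $L$ into any neighborhood of $\Skel V\times\{0\}$.
\end{proof}

\subsection{Two links in a neck}
Let $N$ be a compact manifold, possibly with boundary, and put $U=V\times T^*N$. Suppose that a Weinstein sector is cut into Weinstein pieces
\[
Z=Z_\out\cup\bigl(U\times T^*[-1,1]\bigr)\cup Z_\inn.
\]
Let $o\colon\U\to\W(Z_\out)$ and $i\colon\U\to\W(Z_\inn)$ be the boundary functors, where $\U=\W(U)$.

The strip $T^*[-1,1]$ is a disk with two stops. Cut a half-plane off each of its two arcs at infinity. This gives $T^*[-1,1]=Q\cup\Hp_+\cup\Hp_-$, where $Q$ is a disk with four stops. The category $\W(Q)$ is that of the $A_3$ quiver
\[
a_\out\longleftarrow a_\midd\longrightarrow a_\inn.
\]
Here $a_\out$ and $a_\inn$ are the arcs at the ends of the strip, and $a_\midd$ is one of the two diagonals. Up to shift, the arcs at the other two stops are the cones of these two morphisms. Choose the labels so that $\Hp_+$ is attached at $\cone(a_\midd\to a_\out)$.

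Given a closed Legendrian $L\subset V\times\R$, let $\Lambda_\pm$ be the copy of $L\times N$ at infinity in $U\times\Hp_\pm$. Put $\Lambda=\Lambda_+\sqcup\Lambda_-$ and $\cP=\W((V\times\Hp)_{|L}\times T^*N)$, and let $j\colon\U\to\cP$ be the boundary functor. We write $D_\pm$ for linking disks of $\Lambda_\pm$ in $Z_{|\Lambda}$.

\begin{lma}\label{lma:neck}
\leavevmode
\begin{enumerate}[(a)]
\item If $i$ is fully faithful, then $HW^*(D_+,D_-)=0$ for all $D_+$ and $D_-$.
\item If $i$ is not fully faithful and $j^*$ is essentially surjective, then $HW^*(D_+,D_-)\neq0$ for some $D_+$ and $D_-$.
\end{enumerate}
\end{lma}
\begin{proof}
Let $\cQ=\W(Z_\out\cup(U\times Q)\cup Z_\inn)$, and let $b_\pm\colon\U\to\cQ$ be the functors from the two new boundary components. By (W2) and (W4), a $\cQ$-module is a tuple
\[
F=\bigl(F_\out,\ F_\midd,\ F_\inn,\ \alpha\colon F_\midd\to o^*F_\out,\ \beta\colon F_\midd\to i^*F_\inn\bigr),
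\]
where $F_\out$, $F_\midd$, $F_\inn$ are modules over $\W(Z_\out)$, $\U$, $\W(Z_\inn)$. After normalizing shifts, $b_+^*F=\cone\alpha$ and $b_-^*F=\cone\beta$.

For $M\in\Mod\U$ consider the tuple $(0,M[-1],i_!M[-1],0,\text{unit})$. By adjunction, a map from it to $F$ is determined by its middle component together with a null-homotopy of the composite with $\alpha$. So such maps are the maps $M\to\cone\alpha$, and the tuple is $b_{+!}M$. This gives
\begin{equation}\label{eq:neck}
b_+^*b_{+!}M\simeq M,\qquad b_-^*b_{+!}M\simeq\cone(M\to i^*i_!M)[-1].
\end{equation}

The sector $Z_{|\Lambda}$ is obtained by gluing in two copies of $(V\times\Hp)_{|L}\times T^*N$. Let $p_\pm\colon\cP\to\W(Z_{|\Lambda})$ be the corresponding functors. By (W4), a module over $\W(Z_{|\Lambda})$ is a triple $(F,G_+,G_-)$ with $F\in\Mod\cQ$ and $G_\pm\in\Mod\cP$, together with isomorphisms $b_\pm^*F\simeq j^*G_\pm$.

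(a) Let $G\in\Mod\cP$. Since $i$ is fully faithful, \eqref{eq:neck} shows that $(b_{+!}j^*G,G,0)$ is such a triple. The complex of maps from it to another triple $(F',G'_+,G'_-)$ is the homotopy fiber product
\[
\Hom(b_{+!}j^*G,F')\times_{\Hom(j^*G,\,b_+^*F')}\Hom(G,G'_+).
\]
The first factor maps isomorphically to the base by adjunction, so this complex is $\Hom(G,G'_+)$. Thus the triple is $p_{+!}G$, and $p_-^*p_{+!}G=0$. Take $G=\Hom_\cP(D_+,-)$.

(b) Choose $u,u'\in\U$ such that $\Hom(u,u')\to\Hom(iu,iu')$ is not a quasi-isomorphism. Apply \eqref{eq:neck} to $M=\Hom(u,-)$ and evaluate at $u'$. This gives a nonzero class
\[
\varphi\in H^*\Hom_\cQ(b_+u,b_-u').
\]
It acts nontrivially on the module $F=\Hom_\cQ(b_+u,-)$, since it sends the identity to $\varphi$. As $j^*$ is essentially surjective, there are $G_\pm$ with $j^*G_\pm\simeq b_\pm^*F$. So $F$ extends to $\W(Z_{|\Lambda})$. Hence the image of $\varphi$ in $\W(Z_{|\Lambda})$ is a nonzero morphism $p_+ju\to p_-ju'$.

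By (W2) and (W3), the quotient of $\cP$ by its linking disks is $\W(U\times\Hp)=0$. So these disks split-generate $\cP$. If all the groups $HW^*(D_+,D_-)$ vanished, there would be no nonzero morphism $p_+ju\to p_-ju'$.
\end{proof}

\subsection{The counterexample}

\begin{thm}\label{thm:nec}
Suppose that $SH^*(V_\sigma^I)\neq0$ for a face $\sigma$ of dimension $k\geq1$, and choose $\sigma$ with $k$ maximal. Then there is a relative Legendrian $\Lambda$, diffeomorphic to a disjoint union of copies of $S^{n-k}\times S^{k-1}$, such that $\Lambda\cup\Sigma_I$ does not satisfy descent.
\end{thm}
\begin{proof}
Put $V=V_\sigma^I$, and let $L\subset V\times\R$ be the link of Theorem~\ref{thm:link}.

\emph{Step 1: the Legendrian.}
Push $\partial\Delta^\sigma$ slightly inward and round its corners in the directions normal to the faces. This gives a sphere $N\cong S^{k-1}$ with a collar $N\times[-1,1]$, whose inner end bounds a ball $B$. Near each proper face $\rho$, the collar is a product with $\Delta^\rho$. The collar misses $\Omega_{\sigma\sigma}$. For $\rho\subsetneq\sigma$, both $N\cap\Omega_{\rho\sigma}$ and $B\cap\Omega_{\rho\sigma}$ are disks with corners.

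Let $\Lambda=\Lambda_+\sqcup\Lambda_-$ be the two copies of $L\times N$ in the neck $V\times T^*N\times T^*[-1,1]$, with $B$ on the inner side. We take $L$ close to $\Skel V$. Then $\Lambda$ lies in the chart of $\sigma$, away from $\partial Y_\sigma$ and from the $I$-cocores. By the product form of the collar it is a relative Legendrian. It meets $X_\rho$ only when $\rho\subsetneq\sigma$.

\emph{Step 2: removing the higher faces.}
Let a bar denote the quotient by the $I$-cocores. If $\dim\tau>k$, then $\Lambda_\tau$ is empty. By the maximality of $k$ and Lemmas~\ref{lma:delete} and \ref{lma:zero}, we have $\overline\W_\tau=0$. So all cocores of such faces vanish in $\overline\W$, and in every $\overline\W_\rho$ which contains them.

Let $X'$ be obtained from $X^I$ by deleting the blocks of dimension greater than $k$. By Lemma~\ref{lma:delete}, morphisms between linking disks in $\overline\W$ and $\overline\W_\rho$ can be computed in $X'$ and $X'_\rho$. In $X'$ the face $\sigma$ is maximal. Hence the neck separates $X'$, and its inner side is $V\times T^*B$.

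\emph{Step 3: the local algebras.}
For $\rho\subsetneq\sigma$, apply Lemma~\ref{lma:neck} to $Z=X'_\rho$. The functor $i$ is
\[
\W\bigl(V\times T^*(N\cap\Omega_{\rho\sigma})\bigr)\longrightarrow\W\bigl(V\times T^*(B\cap\Omega_{\rho\sigma})\bigr).
\]
Both bases are disks, so $i$ is a Morita equivalence by (W2). For the other faces $\rho$ there are no linking disks. Therefore
\begin{equation}\label{eq:local}
\Hom_{\overline\G_\rho}(D_+,D_-)\simeq0\quad\text{for all $\rho$, $D_+$ and $D_-$.}
\end{equation}
Here we used that $\overline\G_\rho\to\overline\W_\rho$ is fully faithful, which holds because $\G_\rho$ contains the objects being killed.

\emph{Step 4: the global algebra.}
Now take $Z=X'$, so that $i$ is $\W(V\times T^*S^{k-1})\to\W(V\times T^*B)$. By (W5) there is $c\in\W(V)$ with $HW^*(c,c)\neq0$.

If $k=1$, the copies of $c$ over the two points of $S^0$ have no morphisms between them, and $i$ makes them isomorphic. If $k\geq2$, apply $i$ to the product of $c$ with a cotangent fiber. By (W2) and \cite{Ab}, the induced map on endomorphisms has the form
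\[
\mathrm{id}\otimes\varepsilon\colon HW^*(c,c)\otimes H_{-*}(\Omega S^{k-1})\longrightarrow HW^*(c,c)\otimes\F.
\]
It is not injective, since $H_{-*}(\Omega S^{k-1})$ is infinite-dimensional. In both cases $i$ is not fully faithful. By Theorem~\ref{thm:link} and Lemma~\ref{lma:neck}(b),
\begin{equation}\label{eq:global}
H^*\Hom_{\overline\G}(D_+,D_-)\neq0\quad\text{for some $D_+$ and $D_-$.}
\end{equation}

\emph{Step 5: comparison.}
Suppose that descent holds. Quotients commute with homotopy colimits, so $\hocolim\overline\G_\rho\to\overline\G$ is a quasi-equivalence. Apply Lemma~\ref{lma:algebra} to $\A_\rho=\overline\G_\rho$, with $\B_\rho$ consisting of the disks $D_+$. Every other object of $\A_\rho$ is either zero or a disk $D_-$, and these are orthogonal by \eqref{eq:local}. The lemma shows that $\Hom(D_+,D_-)\simeq0$ in the homotopy colimit. This contradicts \eqref{eq:global}.
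\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{rmk}\label{rmk:maps}
Step 5 uses only that the functors of the diagram preserve the three classes of objects: the disks $D_+$, the disks $D_-$, and the $I$-cocores. So no other choice of maps between the same local dg-algebras, respecting these classes, can restore descent.
\end{rmk}

\begin{rmk}
If $k=1$, then $\Lambda$ is a link of spheres, and the failure is not caused by loop space coefficients. The proof of Theorem~\ref{thm:link} extends every module to $Z^+$, where handles are attached along $L$. By Lemma~\ref{lma:block} the cocores of these handles split-generate $\W(Z^+)$. So the argument above applies unchanged with $Z^+$ in place of $(V\times\Hp)_{|L}$ and with these cocores in place of linking disks. By \cite{BEE}, they compute the ordinary Chekanov--Eliashberg dg-algebra. In particular, the hypothesis on Reeb chords in \cite[Theorem 4.6]{Asp} cannot be dropped.
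\end{rmk}

\section{Applications}\label{sec:applications}

\subsection{The diagram of Reeb chord algebras}
Let $A_\sigma$ be the semi-free dg-algebras of \cite[\S2.5]{Asp} which model the terms of \eqref{eq:asp}, and let $A=\colim A_\sigma$. Each idempotent or generator $x$ belongs to a face $s(x)$, and it lies in $A_\sigma$ exactly when $\sigma\subset s(x)$. The maps of the diagram are the inclusions. Let $e$ be the sum of the idempotents of the handles in $I$. By the surgery formula, $eAe$ and $CE^*(\Sigma_I;X^I)$ are both quasi-isomorphic to the endomorphism algebra of the $I$-cocores.

\begin{thm}\label{thm:chain}
If $SH^*(V_\sigma^I)=0$ whenever $\dim\sigma\geq1$, then the inclusions induce a quasi-isomorphism from the strict colimit
\[
\colim_{\sigma\in C}eA_\sigma e\longrightarrow eAe\cong CE^*(\Sigma_I;X^I).
\]
\end{thm}
\begin{proof}
By \cite[\S3.2]{Asp}, $A_\sigma$ is quasi-equivalent to the full subcategory of cocores in $\W(Y_\sigma)$. By Lemmas~\ref{lma:delete} and \ref{lma:zero}, $eA_\sigma e$ split-generates it when $\dim\sigma\geq1$. Lemma~\ref{lma:algebra} then shows that $\hocolim eA_\sigma e\to\hocolim A_\sigma$ is fully faithful. It remains to see that both homotopy colimits are computed by strict colimits.

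Well-order the generators so that each differential involves only earlier ones. The diagram $(A_\sigma)$ is built by successively attaching a free cell $x$ at the face $s(x)$. It is therefore projectively cofibrant.

The algebra $eA_\sigma e$ is freely generated by the composable words $w=x_1\cdots x_r$ in $A_\sigma$ which begin and end in $I$ and have no intermediate idempotent in $I$. Such a word lies in $A_\sigma$ exactly when $\sigma\subset s(w):=\bigcap_l s(x_l)$. Its differential lies in $eA_{s(w)}e$. It involves only words whose multisets of letters are smaller in the multiset order, which is well-founded. So the diagram $(eA_\sigma e)$ is built from free cells as well, and it is cofibrant.
\end{proof}

When $I$ contains all critical handles, the hypothesis is automatic and the statement is \eqref{eq:asp}.

\subsection{One sphere per interface}
Corollary~\ref{cor:all} restores descent by adding all attaching spheres. In high dimensions far fewer are needed.

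\begin{cor}
Suppose that every interface is connected and has dimension at least $6$. After Weinstein homotopies of the interfaces, there is a set $I$ containing exactly one handle of each interface such that $\Lambda\cup\Sigma_I$ satisfies descent for every relative Legendrian $\Lambda$.
\end{cor}
\begin{proof}
By \cite[Theorem 1.5]{La1}, a Weinstein domain of dimension $2m\geq6$ is Weinstein homotopic to a flexible domain with one $(m-1)$-handle and one $m$-handle attached. Apply this to each interface, which changes the decomposition only by a deformation, and let $I$ consist of these $m$-handles. Each interface $V_\sigma^I$ is then flexible, so its symplectic cohomology vanishes \cite{BEE,MS}. Apply Theorem~\ref{thm:suff}.
\end{proof}

\subsection{Dependence on the interface and on the field}

\begin{ex}
Decompose $T^*S^n$ into two balls joined along $T^*S^{n-1}$. By Corollary~\ref{cor:empty}, descent fails for some link of Legendrian spheres over every field. In contrast, a decomposition with flexible interfaces satisfies descent for all relative Legendrians. The same holds for the subflexible interfaces of Murphy--Siegel \cite{MS}. In both cases the interfaces may have critical handles, and the Legendrian may have Reeb chords both to and from their attaching spheres.
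\end{ex}

\begin{cor}
For every finite set $\Pi$ of primes and every $n\geq6$, there is a Weinstein connected sum of dimension $2n$ for which descent holds for all relative Legendrians if and only if the characteristic of $\F$ belongs to $\Pi$.
\end{cor}
\begin{proof}
Lazarev and Sylvan \cite{LS} construct a Weinstein subdomain $V\subset T^*S^{n-1}$ whose integral wrapped Fukaya category is the localization of that of $T^*S^{n-1}$ away from $\Pi$. Over $\F$, the category $\W(V)$ is zero if $\operatorname{char}\F\in\Pi$, and it agrees with $\W(T^*S^{n-1})\neq0$ otherwise. Apply (W5) and Corollary~\ref{cor:empty} to $(V\times\C)\#_V(V\times\C)$.
\end{proof}

\end{document}
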